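\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{quest}[prop]{Question}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Exotic links of Mazur manifolds in the 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct links of two Mazur manifolds in the standard $S^4$ that are split by a topological 3-sphere and by no smooth one, answering a question of Nersisyan. There are infinitely many in a single topological isotopy class, and for any number of components the pattern of smooth splittings can be prescribed. The same method gives infinitely many irreducible smooth structures on every connected sum of closed, oriented, nonpositively curved 4-manifolds, such as $T^4\# T^4$. These results take as input the smoothly knotted 2-sphere with cyclic group recently announced by OpenAI. Without that input, we answer a question of Kronheimer by constructing links of arbitrarily many Mazur manifolds in which no two components are split.
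\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the cork theorem \cite{CFHS, Matveyev}, two smooth structures on a closed, simply connected 4-manifold differ only on a contractible piece. This makes the position of contractible submanifolds a basic concern in dimension four. The simplest examples go back to Mazur \cite{Mazur}. A \textit{Mazur manifold} is a contractible 4-manifold, other than $B^4$, built from one 0-handle, one 1-handle, and one 2-handle. Lickorish \cite{Lickorish} and Livingston \cite{Livingston} showed that contractible manifolds, and even Mazur manifolds, can be knotted in $S^4$.

Prompted by work of Golla and Marengon on links of 2-spheres \cite{GM}, Nersisyan \cite{Ner} began the study of \textit{links} of Mazur manifolds. He found links in $\#^n\mathbb{CP}^2$, for every $n\neq 0$, that are split topologically but not smoothly. His construction uses the second homology in an essential way, and he left the case of the 4-sphere open.

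\begin{quest}[{\cite[Question~7.1]{Ner}}]\label{Q}
Is there a smooth link of two Mazur manifolds in $S^4$ whose components are separated by a topological 3-sphere, but by no smooth 3-sphere?
\end{quest}

We answer this question by reducing it to one about 2-knots. Call a smooth 2-knot $K\subset S^4$ \textit{strongly exotic} if $\pi_1(S^4\setminus K)\cong\BZ$ and $S^4\setminus K$ is not diffeomorphic to $S^1\times\BR^3$.

\begin{thm}[{\cite[Theorems~1.1 and~1.2]{OAI}}]\label{input}
A strongly exotic 2-knot exists.
\end{thm}

The preprint \cite{OAI} is very recent. We use it only through this statement, in the form quoted in \cite[(1.1)]{Niu}, and we have not checked its proof. Each result below that depends on it says so.

\begin{theorem}\label{thm1}
Granting Theorem~\ref{input}, there are a Mazur manifold $M$ and smooth links
$$L_n: M\sqcup M\hookrightarrow S^4,\qquad n=0,1,2,\dots,$$
with the following properties.
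\begin{enumerate}
\item The link $L_0$ is smoothly split, and every $L_n$ is topologically isotopic to $L_0$.
\item Each component of $L_n$ is smoothly isotopic to the corresponding component of $L_0$.
\item For $n\geq1$, the link $L_n$ is not split by a smooth $S^3$.
\item The complements of the $L_n$ are pairwise non-diffeomorphic.
\end{enumerate}
\end{theorem}

\begin{remark}\label{knotted}
The components of these links are topologically knotted. Question~\ref{Q} allows this, but the links of \cite{Ner} in $\#^n\mathbb{CP}^2$ have the further property of being topologically isotopic to the unlink. We do not achieve that in $S^4$; see Question~\ref{Qunlink}.
\end{remark}

\subsection{Links with more components}
The method of \cite{Ner} is limited to two components. Ours applies to any number of them and lets us choose which sublinks are split.

A \textit{pattern} on $\{1,\dots,m\}$ is a nonempty family $\T$ of subsets, each with at least two elements and none contained in another. Two disjoint subsets $I_1,I_2$ are \textit{tied} if some $T\in\T$ lies in $I_1\cup I_2$ and meets both. Given a link with $m$ components, a 3-sphere \textit{splits $I_1$ from $I_2$} if it has the components indexed by $I_1$ on one side and those indexed by $I_2$ on the other. It may meet the remaining components.

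The next theorem concerns an arbitrary 2-knot and does not rely on Theorem~\ref{input}.

\begin{theorem}\label{thm2}
There is a Mazur manifold $M\subset S^4$ with the following property. Let $L_0$ be the split link formed by $m\geq 2$ copies of $M\subset S^4$, let $\T$ be a pattern, and let $K$ be a smooth 2-knot. Then there is a smooth link $L$ of $m$ copies of $M$ in $S^4$ such that:
\begin{enumerate}
\item If $I$ contains no member of $\T$, the sublinks of $L$ and $L_0$ indexed by $I$ are smoothly isotopic. If $I_1,I_2$ are not tied, a smooth $S^3$ splits $I_1$ from $I_2$.
\item If the group of $K$ is not cyclic, no tied pair is split by a topological $S^3$.
\item If $K$ is strongly exotic, then $L$ is topologically isotopic to $L_0$, but no tied pair is split by a smooth $S^3$. In this case there are infinitely many such $L$, and their complements are diffeomorphic neither to each other nor to the complement of $L_0$.
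\end{enumerate}
\end{theorem}

The pattern whose only member is $\{1,\dots,m\}$ gives links of Brunnian type. At the other extreme, let $\T$ consist of all pairs and let $K$ be the spun trefoil.

\begin{cor}\label{corK}
For every $m\geq 2$, there is a smooth, orientation-preserving link of $m$ copies of a Mazur manifold in $S^4$ in which no two components are split by an $S^3$, even topologically.
\end{cor}

This answers a question of Kronheimer \cite[Question~7.4]{Ner}. The case $m=2$ gives a non-split link of the form $M\sqcup M$, which is asked for after \cite[Question~7.3]{Ner}.

\subsection{Standard components}
With four components, we can use arbitrary Mazur manifolds and keep all of them unknotted. As in \cite{Ner}, the \textit{standard} embedding of a Mazur manifold is its inclusion into its double, which is $S^4$.

\begin{cor}\label{cor4}
Grant Theorem~\ref{input}. For any Mazur manifolds $M_1$ and $M_2$, there is a smooth link
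$$M_1\sqcup -M_1\sqcup M_2\sqcup -M_2\hookrightarrow S^4$$
with smoothly standard components, such that a topological $S^3$ separates the first two components from the last two, while no smooth $S^3$ in the complement has components on both sides.
\end{cor}

\subsection{Closed 4-manifolds}
Theorem~\ref{thm1} says that a certain topological connected sum decomposition of the link complement cannot be smoothed. The obstruction also applies when there is no boundary. We call a closed, smooth 4-manifold \textit{irreducible} if every smoothly embedded $S^3$ in it bounds a contractible submanifold.

\begin{theorem}\label{thm3}
Grant Theorem~\ref{input}. Let $X_1,\dots,X_m$, with $m\geq2$, be closed, oriented, smooth 4-manifolds whose universal covers are diffeomorphic to $\BR^4$. Then infinitely many pairwise non-diffeomorphic, irreducible, smooth 4-manifolds are homeomorphic to $X_1\#\cdots\# X_m$.
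\end{theorem}

By the Cartan--Hadamard theorem, this covers $T^4\# T^4$ and all sums of hyperbolic or nonpositively curved manifolds. Kreck, L\"uck, and Teichner \cite{KLT} found a smooth 4-manifold with fundamental group $\BZ/2*\BZ/2$ for which this free product is realized by a topological connected sum but not by a smooth one. Theorem~\ref{thm3} produces the same behavior with prescribed aspherical summands. By contrast, summing with an exotic 4-sphere, as in \cite{AP}, keeps every smooth splitting intact.

\subsection{The method}
We start from a split link, remove a neighborhood of a loop that runs essentially through both sides of the splitting sphere, and glue in a 2-knot exterior. Niu \cite{Niu} applied this satellite operation to the unlink of 2-spheres and the knot of Theorem~\ref{input}, and obtained exotic Brunnian links of 2-spheres. We take three things from his paper: the operation, a non-embedding criterion for the knot exterior (Theorem~\ref{niu} below), and the device of surgering all but one generator of a free fundamental group.

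The complement of a link of contractible manifolds has perfect fundamental group, so that device does not apply to it. We apply it instead to compact pieces of an infinite cover, and show that it obstructs smooth 3-spheres. For this we need a Mazur knot such that every compact part of the universal cover of its complement embeds in $S^4$. We build one from a nonpositively curved acyclic 2-complex.\\

\textbf{Conventions.} Manifolds are smooth and oriented, and links preserve orientation. Other embeddings may reverse it. A topological $S^3$ is locally flat. The complement of a codimension-zero submanifold means the closure of the complement. We write $J_r=\#^r S^1\times S^3$, with $J_0=S^4$. The normal closure of a subset $R$ of a group is $\ncl{R}$, and $F=F^{(0)}\supset F^{(1)}\supset\cdots$ is the derived series of $F$.\\

\textbf{Organization.} Section~\ref{sec:tie} sets up the satellite operation, and Section~\ref{sec:knot} constructs the Mazur knot. Section~\ref{sec:obs} contains the smooth obstruction. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec:links}, and Theorem~\ref{thm3} in Section~\ref{sec:closed}. We close with open problems in Section~\ref{sec:questions}.

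\section{Tying 2-knots into 4-manifolds}\label{sec:tie}

We will often use that two finite collections of disjoint circles in the interior of a 4-manifold are ambiently isotopic once they are homotopic. Here is a standard consequence; compare \cite[Lemma~2.2]{Niu}.

\begin{lem}\label{basis}
Suppose that $k$ disjoint framed circles in $J_r=\partial(\natural^r S^1\times B^4)$ represent, up to conjugacy, $k$ members of a free basis of $\pi_1(J_r)$. Attaching 2-handles along them turns $\natural^r S^1\times B^4$ into $\natural^{r-k}S^1\times B^4$. In particular, surgery on them turns $J_r$ into $J_{r-k}$.
\end{lem}

\begin{proof}
Nielsen moves are realized by sliding, permuting, and reversing 1-handles. So we may assume that the basis is the one given by the 1-handles. After an isotopy, each circle runs once over its own 1-handle and over no other. The handles then cancel, whatever the framings are.
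\end{proof}

\subsection{The inserted piece}
Fix a smooth 2-knot $K$, with exterior $E_K$ and meridian $\mu$. To avoid keeping track of framings, we pass to a degree-two satellite of $K$, whose Gluck twist is standard (compare \cite{Kim}). Recall that every self-diffeomorphism or self-homeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ \cite{Gluck}.

\begin{lem}\label{piece}
There is a compact 4-manifold $E\supset E_K$ with $\partial E=S^1\times S^2$ such that:
\begin{enumerate}
\item gluing $D^2\times S^2$ to $E$ by any diffeomorphism of the boundaries gives $S^4$;
\item $\pi_1(E)=\langle t\rangle *_{t^2=\mu}\pi_1(E_K)$, where $t$ generates $\pi_1(\partial E)$.
\end{enumerate}
\end{lem}

\begin{proof}
A circle $c\subset S^4$ is unknotted, so its exterior is $D^2\times S^2$. Call a framing of $c$ \textit{untwisted} if it agrees with this product structure. Replacing $\nu(c)$ by $E_K$, using the untwisted framing, gives $E_K\cup\nu(K)=S^4$. Which of the two framings is untwisted is determined by the restriction to $\nu(c)$ of the spin structure of $S^4$.

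Now let $c$ be a circle in the interior of $S^1\times B^3$ representing twice the generator. Every way of gluing $D^2\times S^2$ to $S^1\times B^3$ gives $S^4$, and so induces a spin structure on $S^1\times B^3$. These spin structures agree on $\nu(c)$, because $c$ is zero in $H_1(S^1\times B^3;\BZ/2)$. Hence a single framing of $c$ is untwisted for all gluings. Use it to replace $\nu(c)$ by $E_K$, and call the result $E$. This gives (1), and (2) is the van Kampen theorem.
\end{proof}

By (1), $E$ is again the exterior of a 2-knot in $S^4$. By (2), its group is cyclic exactly when the group of $K$ is. In that case, the \textit{core} of an embedded copy of $E$ is the image of $t$, defined up to conjugacy. The smooth obstruction enters through the following result.

\begin{thm}[{\cite[Theorem~2.1]{Niu}}]\label{niu}
Let $V$ be a compact, connected, smooth 4-manifold with $\partial V\cong S^1\times S^2$ such that $\pi_1(\partial V)\to\pi_1(V)$ is an isomorphism. If some smooth embedding of $V$ in some $J_r$ is nontrivial on $\pi_1$, then the interior of $V$ is diffeomorphic to $S^1\times\BR^3$.
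\end{thm}

Applying this to $V=E_K\subset E$ gives the form we need.

\begin{cor}\label{noE}
If $K$ is strongly exotic, every smoothly embedded copy of $E$ in $S^1\times S^3$ has trivial core.
\end{cor}

\subsection{Satellites of manifolds and links}
Let $\Gamma$ be a finite collection of disjoint oriented circles, called \textit{axes}, in the interior of a 4-manifold $X$. We denote by $X_\Gamma$ the result of removing a tubular neighborhood of each axis and gluing in a copy of $E$, with $t$ following the axis. The gluing maps are otherwise arbitrary, and we carry them along when we isotope $\Gamma$.

\begin{lem}\label{sat}
\leavevmode
\begin{enumerate}
\item Deleting from $\Gamma$ the axes that are null-homotopic in $X$ does not change $X_\Gamma$, up to a diffeomorphism that fixes the boundary.
\item If the group of $K$ is cyclic, there is a homeomorphism $X\to X_\Gamma$ that is the identity outside the tubular neighborhoods of the axes.
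\end{enumerate}
\end{lem}

\begin{proof}
A null-homotopic axis can be isotoped into a small ball away from the other axes. The replacement along it is then a connected sum with $E\cup D^2\times S^2\cong S^4$. This proves (1).

A 2-knot with cyclic group is topologically unknotted \cite[Theorem~11.7A]{FQ}. By uniqueness of normal bundles \cite[Section~9.3]{FQ}, $E$ is homeomorphic to $S^1\times B^3$. Every boundary homeomorphism extends over $S^1\times B^3$, so (2) follows.
\end{proof}

In the situation of (2), we use this homeomorphism to identify $\pi_1(X_\Gamma)$ with $\pi_1(X)$.

Now let $L\subset S^4$ be a link of contractible 4-manifolds with complement $W$, and let $\Gamma\subset W$. By Lemma~\ref{sat}(1), there is an orientation-preserving diffeomorphism $(S^4)_\Gamma\cong S^4$. It carries $L$ to a link $L_\Gamma$ in the standard $S^4$, with complement $W_\Gamma$. Each sublink of $L_\Gamma$ is obtained in the same way from the corresponding sublink of $L$.

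\begin{prop}\label{linksat}
\leavevmode
\begin{enumerate}
\item If all axes are null-homotopic in $W$, then $L_\Gamma$ is smoothly isotopic to $L$.
\item Suppose that a smooth 3-sphere $S\subset W$ splits $L$, and that each axis is freely homotopic in $W$ to a loop missing $S$. Then a smooth 3-sphere splits $L_\Gamma$ into the same two sets of components.
\item If the group of $K$ is cyclic, then $L_\Gamma$ is topologically isotopic to $L$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), Lemma~\ref{sat}(1) gives an orientation-preserving diffeomorphism of $S^4$ taking $L$ to $L_\Gamma$. By the disc theorem \cite{Palais}, it is isotopic to a diffeomorphism that fixes pointwise a ball containing $L$. In (2), we isotope $\Gamma$ off $S$. In (3), Lemma~\ref{sat}(2) gives an orientation-preserving homeomorphism of $S^4$ taking $L$ to $L_\Gamma$. It is isotopic to the identity by the annulus theorem \cite{Quinn} and the Alexander trick.
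\end{proof}

\section{A Mazur knot with small universal cover}\label{sec:knot}

\begin{defn}
A 4-manifold is \textit{small} if every compact subset of its interior has a neighborhood that embeds smoothly in $S^4$.
\end{defn}

\begin{prop}\label{mazur}
There is a Mazur manifold $M\subset S^4$ whose complement $A$ has infinite fundamental group and small universal cover. Moreover, $\pi_1(\partial A)\to\pi_1(A)$ is onto.
\end{prop}

A connected $d$-fold cover of a homology ball has $b_2\geq d-1$, and its intersection form may prevent it from embedding in $S^4$. We avoid this by making $A$ aspherical. We use a variant of Higman's group \cite{Higman}. Let $P$ be the 2-complex of the presentation
\begin{equation}\label{pres}
\langle x_1,\dots,x_8\mid r_1,\dots,r_8\rangle,\qquad r_i=x_i^{-1}\,x_{i+1}^{-1}\,x_{i+3}\,x_{i+1}\,x_{i+3}^{-1},
\end{equation}
with indices modulo 8. Since $r_i$ abelianizes to $x_i^{-1}$, the complex $P$ is acyclic.

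Given a collection of 2-cells, call an edge \textit{free} if their attaching maps traverse it exactly once in total. The next lemma is a known feature of nonpositively curved 2-complexes (compare \cite{CT}), and we include the proof.

\begin{lem}\label{free}
Every finite, nonempty collection of 2-cells in the universal cover $\widetilde P$ has a free edge. In particular, $\pi_1(P)$ is infinite.
\end{lem}

\begin{proof}
Make each 2-cell a regular Euclidean pentagon. The link of the vertex of $P$ is a graph with vertices $j^+$ and $j^-$, the initial and terminal ends of $x_j$. The five corners of $r_i$ give the edges
\begin{gather*}
\{i^+,(i+1)^-\},\quad \{(i+1)^+,(i+3)^+\},\quad \{(i+3)^-,(i+1)^+\},\\
\{(i+1)^-,(i+3)^-\},\quad\{(i+3)^+,i^-\}.
\end{gather*}
So two vertices of the same sign are adjacent when their indices differ by $\pm2$, and $j^-$ is adjacent to $(j+s)^+$ for $s\in\{-2,-1,3\}$. There are no loops or multiple edges. A triangle with all signs equal would need $\pm2\pm2\pm2\equiv0\pmod 8$. A triangle with mixed signs would need two values of $s$ that differ by $\pm2$ modulo 8, whereas the differences are $\pm1,\pm4,\pm5$. Thus every cycle in the link has length at least $4\cdot 3\pi/5>2\pi$. It follows that $\widetilde P$ is CAT(0) \cite[Chapters~II.4 and~II.5]{BH}.

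Let $Y$ be the union of the given closed cells. Fix $o\in\widetilde P$, and let $v$ be a point of $Y$ farthest from $o$. The function $d(o,\cdot)^2$ is strictly convex along geodesics, so $v$ is a vertex. Suppose there is no free edge. Then the link of $v$ in $Y$ has no vertex of valence one, so it contains a cycle. Let $\xi$ be the direction at $v$ of the geodesic to $o$. The open ball of radius $\pi$ about $\xi$ in the link of $v$ in $\widetilde P$ is a tree. Hence some point of our cycle has distance at least $\pi$ from $\xi$. The geodesic from $o$ to $v$ extends into $Y$ in that direction, contradicting the choice of $v$.

Finally, every edge of $\widetilde P$ is traversed five times by the collection of all 2-cells. So that collection is infinite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mazur}]
We first realize \eqref{pres} by the complement of a Mazur manifold, in the spirit of \cite{Lickorish, Livingston}. For $0\leq k\leq 8$, let $r_i^{(k)}$ be the word obtained from $r_i$ by setting $x_{k+1}=\dots=x_8=1$. Note that $r_k^{(k)}=x_k^{-1}$ for $1\leq k\leq7$.

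We claim that for $0\leq k\leq7$, the manifold $S^2\times D^2$ has a handle decomposition with one 0-handle, 1-handles $x_1,\dots,x_k$, and 2-handles whose attaching circles represent
$$r_1^{(k)},\dots,r_k^{(k)},\ r_8^{(k)}$$
in the free group. For $k=0$ this is the usual decomposition. To pass from $k-1$ to $k$, introduce a canceling pair consisting of a 1-handle $x_k$ and a 2-handle $h_k$ representing $x_k^{-1}$. Each $r_i^{(k)}$ is the product of $r_i^{(k-1)}$ and conjugates of $x_k^{\pm1}$. So we can slide the older 2-handles over $h_k$, along suitable bands, until they represent the words $r_i^{(k)}$. The handle $h_k$ itself represents $r_k^{(k)}$. This proves the claim.

Perform the same step once more with $k=8$. We obtain $S^2\times D^2=A\cup h_8$, where $A$ is a 2-handlebody with presentation \eqref{pres}. Thus
$$S^4=A\cup M,\qquad M=h_8\cup (S^1\times B^3).$$
Turned upside down, $M$ has one handle of each index 0, 1, and 2. It is acyclic by Alexander duality, and its fundamental group is cyclic, so it is contractible. Since $A$ is a 2-handlebody, $\pi_1(\partial A)$ surjects onto $\pi_1(A)$, which is infinite by Lemma~\ref{free}. In particular $M$ is not $B^4$, so it is a Mazur manifold.

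It remains to show that $\widetilde A$ is small. Lift the handle decomposition, so that the handles of $\widetilde A$ correspond to the cells of $\widetilde P$. A compact set has a neighborhood contained in finitely many handles. Let $R_1,\dots,R_n$ be the 2-handles among them. Choose a finite, connected subgraph $\Delta$ of the 1-skeleton of $\widetilde P$ whose thickening $U\subset \widetilde A$ contains the other chosen handles and the attaching regions of the $R_j$. Enlarge $\Delta$ so that each attaching circle is homotopic in $U$ to the boundary of the corresponding 2-cell.

These boundaries are, up to conjugacy, part of a free basis of $\pi_1(\Delta)$. Indeed, by Lemma~\ref{free} we may assume that $\partial R_n$ traverses some edge $e$ once and the other boundaries avoid $e$. Then $\Delta\setminus e$ is connected and $\pi_1(\Delta)=\pi_1(\Delta\setminus e)*\langle\partial R_n\rangle$, so we can induct on $n$.

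Attach further 2-handles to $U\cup R_1\cup\dots\cup R_n$ along the rest of the basis, and call the result $U'$. Lemma~\ref{basis} gives $U'\times I\cong B^5$. Therefore $U'$ embeds in $\partial(U'\times I)\cong S^4$.
\end{proof}

\section{Smooth 3-spheres and covering spaces}\label{sec:obs}

Throughout this section, $K$ is strongly exotic, except in Lemmas~\ref{groups} and~\ref{embed}, which do not involve $K$.

\subsection{Free fundamental groups}
We first treat satellites of $J_r$.

\begin{lem}\label{model}
Let $\Lambda$ be a collection of axes in $J=J_r$, and let $\psi:\pi_1(J_\Lambda)\to\BZ$ be a homomorphism. Suppose that either
\begin{enumerate}
\item[(a)] $\psi$ vanishes on every axis, or
\item[(b)] $\psi$ is the intersection number with a smoothly embedded $S^3\subset J_\Lambda$.
\end{enumerate}
Then $\psi$ vanishes on the core of every smoothly embedded copy of $E$ in $J_\Lambda$.
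\end{lem}

\begin{proof}
Suppose that $\psi$ is nonzero on the core of a copy $E'$. We choose a free basis $y_1,\dots,y_r$ with $\psi(y_1)=1$ and $\psi(y_j)=0$ for $j\geq2$. In case (a), we first divide $\psi$ to make it surjective, and then any such basis will do. In case (b), the sphere is non-separating, so it determines a decomposition
$$J_\Lambda\cong (S^1\times S^3)\# X'.$$
The group $\pi_1(X')$ is free of rank $r-1$. We take $y_1$ from the first summand and $y_2,\dots,y_r$ from the second.

Since $\pi_1(\partial E)\to\pi_1(E)$ is onto, every loop can be homotoped off $E'$. Represent $y_2,\dots,y_r$ by disjoint framed circles missing $E'$, and let $Z$ be the result of surgery on them. Then $\psi$ identifies $\pi_1(Z)$ with $\BZ$, and $E'\subset Z$ has nontrivial core. We show that $Z\cong S^1\times S^3$, which contradicts Corollary~\ref{noE}. The diffeomorphism type of $Z$ does not change when the framed circles are isotoped, even across $E'$.

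In case (a), isotope the circles off the copies of $E$ inserted along $\Lambda$. By Lemma~\ref{basis}, $Z\cong(S^1\times S^3)_\Lambda$. All axes are now null-homotopic, so $Z\cong S^1\times S^3$ by Lemma~\ref{sat}(1).

In case (b), isotope the circles into the summand $X'$. This shows that $Z\cong(S^1\times S^3)\#\Sigma$ for a closed 4-manifold $\Sigma$. One more surgery, on a circle representing $y_1$, gives $\Sigma$ itself. So $\Sigma$ is obtained from $J_\Lambda$ by surgery on circles representing a whole free basis. Isotope these $r$ circles off the inserted copies of $E$. Lemmas~\ref{basis} and~\ref{sat}(1) now give $\Sigma\cong(S^4)_\Lambda\cong S^4$.
\end{proof}

\subsection{Connected sums}\label{setting}
Let $X_1,\dots,X_m$, with $m\geq 2$, be compact, connected 4-manifolds with small universal covers. Assume that each group $G_i=\pi_1(X_i)$ has more than two elements. We form $X=X_1\#\cdots\#X_m$ by summing each $X_i$ to a central $S^4$, and we call the $m$ spheres along which the sums are taken \textit{necks}. Set
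$$G=\pi_1(X)=G_1*\dots*G_m,\qquad F=\ker\Big(G\to\prod_i G_i\Big),\qquad B=\bigcap_i\ncl{G_i}.$$

\begin{lem}\label{groups}
The group $F$ is free and contains $B$. For every $k$, the intersection $B\cap F^{(k)}$ is nontrivial.
\end{lem}

\begin{proof}
The group $F$ meets every conjugate of every $G_i$ trivially, so it is free by the Kurosh subgroup theorem. It is non-abelian, since the kernel of $G_1*G_2\to G_1\times G_2$ is freely generated by the commutators of nontrivial elements of $G_1$ and $G_2$ \cite[I.1.3]{Serre}. Hence $F^{(k)}\neq1$.

The projection $G\to G_j$ kills $\ncl{G_i}$ for $i\neq j$, so $B\subset F$. For nontrivial $g_i\in G_i$, the commutator $[g_1,[g_2,\dots,[g_{m-1},g_m]\dots]]$ is a nontrivial element of $B$. If the normal subgroups $B$ and $F^{(k)}$ met trivially, they would commute, and the free group $F$ would contain $\BZ^2$.
\end{proof}

\begin{lem}\label{embed}
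Let $\widehat X\to X$ be the cover corresponding to a subgroup $H\subset F$, and let $\phi\in H^1(\widehat X;\BZ)$. Every compact subset $C$ of the interior of $\widehat X$ has a neighborhood $U$ that embeds smoothly in some $J_r$ in such a way that $\phi|_U$ extends to a class $\psi\in H^1(J_r;\BZ)$.
\end{lem}

\begin{proof}
Cut $\widehat X$ along the lifts $S_e$ of the necks. Since $H$ meets all conjugates of the $G_i$ trivially, each piece is a copy of $S^4$ or of some $\widetilde X_i$, with a locally finite family of disjoint open balls removed. The pieces are simply connected. So $\phi$ is pulled back from the dual graph, that is, it is the intersection number with a locally finite sum $\sum n_eS_e$.

Choose a finite, connected subgraph $\Delta$ of the dual graph that includes every piece and every neck meeting $C$. For each vertex of $\Delta$, fill the balls of the corresponding piece back in. The result is small. Take a compact, connected subset of it that contains its part of $C$ and the balls belonging to edges of $\Delta$. Embed a neighborhood of this subset in a separate copy of $S^4$, preserving orientation.

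Now join these copies of $S^4$ along the images of the balls, just as the pieces were joined in $\widehat X$. The result is $J_r$, with $r=b_1(\Delta)$, and it contains a neighborhood $U$ of $C$. Since $C$ misses the other necks, we can take $U$ to miss them too. Let $\psi$ be the intersection number with $\sum_{e\in\Delta}n_eS_e$.
\end{proof}

From now on, $\Gamma\subset X$ is a collection of axes representing elements of $F$, and $N\subset F$ is their normal closure in $G$.

\begin{prop}\label{cover}
Let $N\subset H\subset F$, and let $\widehat X_\Gamma\to X_\Gamma$ be the cover corresponding to $H$. Suppose that $\phi:H\to\BZ$ either vanishes on $N$, or is the intersection number with a smooth $S^3$ in the interior of $\widehat X_\Gamma$. Then $\phi$ vanishes on the core of every smoothly embedded copy of $E$ in the interior of $\widehat X_\Gamma$.
\end{prop}

\begin{proof}
Every conjugate of every axis lies in $H$. So the preimage of $\Gamma$ in $\widehat X$ is a locally finite family of circles, each covering an axis with degree one. The manifold $\widehat X_\Gamma$ is obtained from $\widehat X$ by inserting a copy of $E$ along each of them.

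Let $C'$ be the given copy of $E$, together with the given 3-sphere in the second case. It meets only finitely many of the inserted pieces. Let $\Lambda$ be the set of their axes. Let $C\subset\widehat X$ be the union of the closed tubular neighborhood of $\Lambda$ and the part of $C'$ outside the inserted pieces. Lemma~\ref{embed} embeds a neighborhood of $C$ in some $J=J_r$, and hence a neighborhood of $C'$ in $J_\Lambda$.

In the first case, the class $\psi$ of Lemma~\ref{embed} vanishes on $\Lambda$ and agrees with $\phi$ on $C'$, so Lemma~\ref{model}(a) applies. In the second case, the intersection number of the sphere with the core is the same in $J_\Lambda$ as in $\widehat X_\Gamma$, so Lemma~\ref{model}(b) applies.
\end{proof}

\subsection{Two consequences}
The first consequence obstructs splittings.

\begin{prop}\label{nosplit}
Suppose that $1\neq N\subset B$. Let $S$ be a smooth, separating 3-sphere in the interior of $X_\Gamma$, and let $G=H_1*H_2$ be the induced decomposition. Then at least one of $H_1,H_2$ contains no conjugate of any $G_i$.
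\end{prop}

\begin{proof}
Otherwise $N\subset B\subset\ncl{H_1}\cap\ncl{H_2}$. Since $H_1$ injects into $G/\ncl{H_2}$, and symmetrically, $N$ meets all conjugates of $H_1$ and $H_2$ trivially.

Let $\widehat X_\Gamma$ be the cover corresponding to $N$. The lifts of $S$ cut it into simply connected pieces, so their dual graph has fundamental group $N\neq1$. Therefore some lift of $S$ is non-separating. Intersection with it is a nonzero homomorphism $\phi:N\to\BZ$. But $N$ is generated by the conjugates of the axes, and these are the cores of the lifts of the inserted copies of $E$. So $\phi=0$ by Proposition~\ref{cover}, a contradiction.
\end{proof}

The second consequence distinguishes satellites from each other. Define the \textit{depth} of $\Gamma$ as the supremum of those $k$ for which $N\subset F^{(k)}$. The derived series of a free group has trivial intersection, so the depth is finite exactly when $N\neq1$.

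\begin{prop}\label{depth}
Let $\Gamma,\Gamma'$ be collections of axes in $F$. Suppose that a diffeomorphism $f:X_\Gamma\to X_{\Gamma'}$ induces an automorphism of $G$ that permutes the conjugacy classes of the subgroups $G_i$. Then $\Gamma$ and $\Gamma'$ have the same depth.
\end{prop}

\begin{proof}
The group $F$ is generated by the subgroups $[\ncl{G_i},\ncl{G_j}]$ with $i\neq j$. So $f_*$ preserves $F$ and each $F^{(k)}$. Suppose that $\Gamma$ has depth $k$ and that $\Gamma'$ has greater depth. Some axis of $\Gamma$ lies in $F^{(k)}\setminus F^{(k+1)}$. The map $f$ carries the piece inserted along it to a copy $E'\subset X_{\Gamma'}$ of $E$ whose core $c$ also lies in $F^{(k)}\setminus F^{(k+1)}$.

Put $H=F^{(k)}$. Since $H/F^{(k+1)}$ is free abelian, there is a homomorphism $\phi:H\to\BZ$ with $\phi(c)\neq0$. It vanishes on $F^{(k+1)}$, which contains the normal closure of $\Gamma'$. The copy $E'$ lifts, with core $c$, to the cover of $X_{\Gamma'}$ corresponding to $H$. This contradicts Proposition~\ref{cover}. The opposite inequality is excluded by considering $f^{-1}$.
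\end{proof}

\section{Exotic links in \texorpdfstring{$S^4$}{S4}}\label{sec:links}

Let $M\subset S^4$ and $A$ be as in Proposition~\ref{mazur}. Let $L_0$ consist of $m$ copies of this knot, placed in disjoint 4-balls. For $I\subset\{1,\dots,m\}$, the complement $W_I$ of the sublink indexed by $I$ is a connected sum of copies of $A$. Its fundamental group $G_I$ is the free product of the groups $G_i\cong\pi_1(A)$ for $i\in I$. The image of the fundamental group of the $i$th boundary component is $G_i$, up to conjugacy. Forgetting the $i$th component kills $\ncl{G_i}$.

Write $W$ for the complement of all of $L_0$. When $|I|\geq2$, the manifold $W_I$ is of the kind considered in Section~\ref{setting}, and we denote its subgroups $F$ and $B$ by $F_I$ and $B_I$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $k\geq0$. For each $T\in\T$, use Lemma~\ref{groups} to choose a nontrivial element
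$$\gamma_T\in B_T\cap F_T^{(k)}\subset G_T\subset\pi_1(W).$$
Represent these elements by a collection of axes $\Gamma\subset W$, and set $L=(L_0)_\Gamma$. By the definition of $B_T$, the axis $\gamma_T$ is null-homotopic in $W_I$ unless $T\subset I$.

\smallskip
\textbf{Part (1).} If $I$ contains no member of $\T$, all axes are null-homotopic in $W_I$, and Proposition~\ref{linksat}(1) applies. Suppose that $I_1,I_2$ are not tied, and put $I=I_1\cup I_2$. Each axis then represents an element of $G_{I_1}$ or of $G_{I_2}$ in $\pi_1(W_I)$. So it can be homotoped off the evident sphere splitting $I_1$ from $I_2$, and Proposition~\ref{linksat}(2) applies.

\smallskip
For the other two parts, suppose that a 3-sphere $S$ splits a tied pair $I_1,I_2$. Choose $T\in\T$ that lies in $I_1\cup I_2$ and meets both, and forget the components outside $T$. No other member of $\T$ is contained in $T$. By Lemma~\ref{sat}(1), the complement of the remaining sublink is $(W_T)_{\gamma_T}$. The sphere $S$ gives a decomposition
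$$\Pi\coloneqq\pi_1\big((W_T)_{\gamma_T}\big)=H_1*H_2.$$
There are boundary components on both sides of $S$, so each of $H_1$ and $H_2$ contains a conjugate of some $G_i$ with $i\in T$.

\smallskip
\textbf{Part (2).} Here $S$ is only topological. The element $\gamma_T$ has infinite order, since it lies in the free group $F_T$. So $\Pi$ is the amalgamated product $G_T*_{\gamma_T=t}\pi_1(E)$, and $\pi_1(E)$ injects into it. The knot group $\pi_1(E)$ is normally generated by its meridian $t=\gamma_T$. This element lies in the normal closure of every $G_i$ with $i\in T$. Hence
$$\pi_1(E)\subset\ncl{H_1}\cap\ncl{H_2}=\ker(H_1*H_2\to H_1\times H_2).$$
This kernel is free. So $\pi_1(E)$ is a free group with abelianization $\BZ$, which means that it is cyclic. By Lemma~\ref{piece}(2), the group of $K$ is cyclic, contrary to assumption.

\smallskip
\textbf{Part (3).} The link $L$ is topologically isotopic to $L_0$ by Proposition~\ref{linksat}(3). The normal closure of $\gamma_T$ in $G_T$ is a nontrivial subgroup of $B_T$. So Proposition~\ref{nosplit}, applied to $X=W_T$, shows that $S$ cannot be smooth.

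Finally, take $X=W$. Since $F_T\subset F$, the depth of $\Gamma$ is finite and at least $k$. Varying $k$, we obtain collections $\Gamma_1,\Gamma_2,\dots$ of distinct finite depths. The empty collection, which gives $L_0$, has infinite depth. A diffeomorphism between two of the complements permutes the boundary components, and hence the conjugacy classes of the $G_i$. By Proposition~\ref{depth}, no such diffeomorphism exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Apply Theorem~\ref{thm2} with $m=2$, the pattern $\T=\{\{1,2\}\}$, and the knot of Theorem~\ref{input}.
\end{proof}

Corollary~\ref{corK} was deduced in the introduction. It remains to treat links with standard components.

\begin{proof}[Proof of Corollary~\ref{cor4}]
Put $Y_i=\partial M_i$. Pushing apart the two halves of the double of $M_i$ gives a link $M_i\sqcup-M_i\hookrightarrow S^4$ with standard components and complement $X_i=Y_i\times I$. The perfect group $G_i=\pi_1(Y_i)$ is nontrivial, because $M_i$ is not $B^4$; see \cite[proof of Theorem~1]{Ner}. By prime decomposition and geometrization, every compact submanifold of $\widetilde Y_i$ embeds in $S^3$. So $\widetilde X_i$ is small.

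Let $L$ be the split union of these two links, with complement $X=X_1\#X_2$. Choose one axis $\gamma$ representing a nontrivial element of $B$, and let $K$ be strongly exotic. By Proposition~\ref{linksat}, the link $L_\gamma$ is topologically isotopic to $L$ and its components are smoothly standard. Each of the four boundary components of $X_\gamma$ carries $G_1$ or $G_2$. By Proposition~\ref{nosplit}, no smooth 3-sphere has boundary components on both sides.
\end{proof}

\section{Exotica and closed 4-manifolds}\label{sec:closed}

In the closed case, the Kurosh subgroup theorem takes over the role of the boundary components.

\begin{proof}[Proof of Theorem~\ref{thm3}]
We use the notation of Section~\ref{setting}. Each $G_i$ acts freely, properly, and cocompactly on $\BR^4$, so it has one end. In particular, it is neither cyclic nor a nontrivial free product. By the Kurosh theorem, in any free product decomposition of $G$, each $G_i$ is conjugate into a factor. Also, every automorphism of $G$ permutes the conjugacy classes of the $G_i$.

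Let $K$ be strongly exotic, and let $\gamma$ be an axis representing a nontrivial element of $B$. Then $X_\gamma$ is homeomorphic to $X$ by Lemma~\ref{sat}(2). By Lemma~\ref{groups}, we can choose such axes with infinitely many different depths. By Proposition~\ref{depth}, the resulting manifolds are pairwise non-diffeomorphic. It remains to see that each $X_\gamma$ is irreducible.

Let $S\subset X_\gamma$ be a smooth 3-sphere. If $S$ were non-separating, we would have $G=H*\BZ$ with every $G_i$ conjugate into $H$. This is impossible, since the $G_i$ generate $G$. So $S$ separates, and $G=H_1*H_2$. By Proposition~\ref{nosplit}, all the $G_i$ are conjugate into the same factor, say $H_1$. Then $H_2\cong G/\ncl{H_1}$ is trivial, so $S$ bounds a simply connected submanifold $D$.

The manifold $D$ lifts to the universal cover of $X_\gamma$, which is homeomorphic to that of $X$. By Lemma~\ref{embed}, $D$ embeds topologically in some $J_r$. Since $H_2(J_r)=0$, the intersection form of $D$ vanishes. It is also unimodular, because $\partial D=S^3$. Hence $H_2(D)=0$, and $D$ is contractible.
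\end{proof}

\section{Further questions}\label{sec:questions}

Our construction needs an essential loop in the link complement. If the complement is simply connected, Proposition~\ref{linksat}(1) shows that the satellite operation does nothing. So the following sharper form of Question~\ref{Q} needs a different idea.

\begin{quest}\label{Qunlink}
Is there a link of two Mazur manifolds in $S^4$ that is topologically isotopic to the unlink but not smoothly split?
\end{quest}

Corollary~\ref{cor4} holds for all Mazur manifolds, while Theorem~\ref{thm1} uses one built for the purpose. The proof would work for any Mazur knot with the properties listed in Proposition~\ref{mazur}.

\begin{quest}
Does every Mazur manifold have an embedding in $S^4$ with these properties?
\end{quest}

Finally, all of our smooth obstructions come from Theorem~\ref{input}, whereas the links of \cite{Ner} are detected by Heegaard Floer homology.

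\begin{quest}
Can Floer homology detect a link of Mazur manifolds in $S^4$ that is split topologically but not smoothly?
\end{quest}

\end{document}
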